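# Isotopisms of cyclotomic quasigroups of arbitrary index

Claude

*Autonomous unpublished manuscript*

**Abstract.** For quasigroups generated by cyclotomic orthomorphisms of $\mathbb F_q$ of least index $n=2$, Allsop proved that isotopic quasigroups are isomorphic and that every autotopism is an automorphism. He asked what happens for other indices. We determine exactly the pairs $(q,n)$ for which the first statement holds. We prove the second whenever $q>(n-1)^2$, which is sharp, and settle both statements for prime $q$. For $q>n^4$ we determine all isotopisms explicitly. The results hold in every characteristic.

## 1. Introduction

Let $q=p^d$ with $p$ prime, and let $V$ be $\mathbb F_q$ viewed as an $\mathbb F_p$-space. An *orthomorphism* is a permutation $\varphi$ of $V$ such that $\varphi-\mathrm{id}$ is also a permutation. We always assume $\varphi(0)=0$. The quasigroup $Q_\varphi$ has operation
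$$x*y=x+\varphi(y-x).$$
Its *cells* are the triples $(x,y,x*y)$, whose entries are called the row, column and symbol. An *isotopism* is a triple of bijections mapping cells to cells. It is an *isomorphism* if the three bijections are equal. We write $\operatorname{Atp}$ and $\operatorname{Aut}$ for the autotopism and automorphism groups.

Put
$$M(\varphi)=\{h\in\mathbb F_q^*:\varphi(hx)=h\varphi(x)\text{ for all }x\}.$$
The *least index* of $\varphi$ is $n=[\mathbb F_q^*:M(\varphi)]$. Throughout, $H$ is the subgroup of index $n$ in $\mathbb F_q^*$, and $k=|H|$. For a fixed primitive element $\kappa$, we have $\varphi(x)=a_ix$ on $\kappa^iH$, with *coefficients* $a_i$, $i\in\mathbb Z/n$. Least index 1 means that $\varphi$ is a scalar map. This always holds when $q\le5$, so we assume $q\ge7$ and $n\ge2$.

For given $(q,n)$, consider two statements about orthomorphisms of least index $n$.

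* **(I)** If $Q_\varphi$ and $Q_\psi$ are isotopic, then they are isomorphic.
* **(II)** Every autotopism of $Q_\varphi$ is an automorphism.

### Previous results

For $n=2$, Drápal and Wanless [DW] determined the isomorphism classes and automorphism groups, and asked for similar methods for other indices. Allsop [Al] proved (I) and (II) for $n=2$. He gave counterexamples to (I) at $(q,n)=(9,4)$ and $(25,6)$, and reported computations for $q<50$. He asked for which $n$ the statements hold, both in general and for prime $q$. I know of no general result for any $n\ge3$.

Related semilinearity theorems are known for generalised Paley graphs [LP, Po], and for functions whose directions lie in a union of cyclotomic classes when $p$ is large [XY]. They do not treat isotopisms.

### New results

Call $H$ *generating* if $H\ne1$ and $H$ lies in no proper subfield of $\mathbb F_q$. This holds whenever $q>(n-1)^2$.

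**Theorem A.** Statement (I) holds for $(q,n)$ if and only if $H$ is generating. If $H$ is not generating, then (II) also fails.

**Theorem B.** Statement (II) holds if either

1. $q>(n-1)^2$, or
2. $H$ is generating and $\gcd(k,p-1)>1$.

The bound in (1) is sharp: by Theorem A, both statements fail at $(q,n)=(r^2,r+1)$ for every prime power $r\ge3$. Example 7 shows that $H$ being generating does not by itself imply (II).

**Theorem C.** Let $n\ge3$ and $q>n^4$. Let $\varphi$ have least index $n$ and coefficients $a_i$. Let $\psi$ have least index $n'$, where $2\le n'\le n$, and coefficients $b_i$. Then every isotopism $Q_\psi\to Q_\varphi$ is an isomorphism of the form $x\mapsto cx^{p^j}+u$. Such a map, with $c\in\kappa^tH$, is an isomorphism exactly when $n'=n$ and
$$a_{p^ji+t}=b_i^{\,p^j}\quad\text{for all }i.$$

Taking $\psi=\varphi$ gives the full autotopism group. The bound $n^4$ is asymptotically sharp, since the conclusion fails at $q=(n-1)^4$ for infinitely many $n$ (Example 8).

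**Corollary D.** Let $q\ge7$ be prime. If $2\le n<q-1$, then (I) and (II) hold, and two quasigroups of least index $n$ are isotopic exactly when their coefficient lists are cyclic shifts of each other. If $n=q-1$, both statements fail.

Thus Allsop's question on (I) and both of his questions on prime orders are answered completely. His computational remarks on (II) overlook the cases $(9,4)$ and $(25,6)$. For instance, the first orthomorphism of $\mathbb F_9$ displayed in [Al, §7] is additive, so it violates (II).

The proofs use published consequences of the classification of finite simple groups. They require no new computer calculations.

## 2. The autotopism group

Write $\tau_c(x)=x+c$, and identify $h\in\mathbb F_q^*$ with the map $x\mapsto hx$. Then $T=\{\tau_c:c\in V\}$ and $M(\varphi)$ are groups of automorphisms of $Q_\varphi$.

**Lemma 1.** The isotopisms $Q_\psi\to Q_\varphi$ that conjugate $T$ to $T$ are the triples $(\tau_ug,\tau_{u+v}g,\tau_{u+w}g)$ with $g\in GL(V)$ and
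$$\varphi(gy+v)=g\psi(y)+w\qquad(y\in V).\tag{1}$$
Here $w=\varphi(v)$, so such a triple is an isomorphism exactly when $v=0$.

*Proof.* Conjugation induces an automorphism $g$ of $T\cong V$. Hence all three components are affine with linear part $g$. Substitution in the operation gives (1). ∎

The next argument is due to Allsop [Al, §6].

**Lemma 2.** If $\operatorname{Atp}(Q_\varphi)=\operatorname{Aut}(Q_\varphi)$ and $M(\psi)\ne1$, then every isotopism $(\alpha,\beta,\gamma):Q_\psi\to Q_\varphi$ is an isomorphism.

*Proof.* For $\theta\in\operatorname{Aut}(Q_\psi)$ we have $\alpha\theta\alpha^{-1}=\beta\theta\beta^{-1}$. So $\beta^{-1}\alpha$ centralises $T$ and is a translation. It also centralises $M(\psi)$, so it is trivial. Likewise $\alpha=\gamma$. ∎

We use Guralnick's theorem [Gu]. If a nonabelian simple group $S$ acts transitively with prime power degree $\nu>1$, then the action is one of:

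* $A_\nu$ in its natural action;
* $PSL_e(s)$ on points or hyperplanes;
* $PSL_2(11)$, $M_{11}$, $M_{23}$ or $PSU_4(2)$, of degree $11,11,23,27$ respectively.

These actions are primitive. For given $S$ and $\nu$, there are at most two inequivalent ones.

**Proposition 3.** Let $H=M(\varphi)$ be generating and let $G=\operatorname{Atp}(Q_\varphi)$. Every nontrivial normal subgroup of $G$ contains $T$. Moreover, either

* (i) $T\trianglelefteq G$, or
* (ii) $G=\operatorname{Aut}(Q_\varphi)$, $p=2^e-1$ with $e\ge3$, and $k\le de$.

*Proof.* Since $\mathbb F_p[H]=\mathbb F_q$, the group $H$ is irreducible on $V$. Also $\varphi$ is not additive, since otherwise it would be $\mathbb F_q$-linear. So the $H$-invariant subgroup
$$R(\varphi)=\{v:\varphi(y+v)=\varphi(y)+\varphi(v)\text{ for all }y\}$$
is zero. Lemma 1 with $g=1$ now gives $C_G(T)=T$.

The group $TH$ is primitive on rows, on columns and on symbols. A normal subgroup $N\ne1$ of $G$ is therefore transitive on one of these sets, so $p$ divides $|N|$. For a Sylow $p$-subgroup $P\ge T$ of $G$,
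$$1\ne Z(P)\cap N\le C_G(T)=T.$$
Irreducibility gives $T\le N$. In particular, all three actions of $G$ are faithful, and $G$ has a unique minimal normal subgroup $N$. If $N$ is abelian, then $N=T$ and (i) holds.

Otherwise $N=S_1\times\dots\times S_t$ with each $S_i\cong S$ nonabelian simple. The degree is a prime power. By the O'Nan–Scott theorem, each of the three actions of $N$ is therefore a product of transitive actions of the $S_i$ of degree $\nu=q^{1/t}$.

Fix $i$. Two of the three actions of $S_i$ are equivalent, so some cell has two entries with the same stabiliser in $S_i$. An autotopism fixing two entries of a cell fixes the third. Hence all three actions of $S_i$ are equivalent.

So rows, columns and symbols are copies of one $N$-set $\Delta^t$, in which distinct points have distinct stabilisers. The cells whose three entries have equal $N$-stabilisers form a $G$-invariant set with one cell in each row. Its cell in row 0 is fixed by $H$, so it is $(0,0,0)$. By $T$-invariance the set is $\{(x,x,x):x\in V\}$. Thus $G=\operatorname{Aut}(Q_\varphi)$.

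If $z=x*y$ in $\Delta^t$, then the stabiliser in $S_i$ of any two of $x_i,y_i,z_i$ fixes the third. These points are therefore all equal or all distinct, and every two-point stabiliser of $S$ fixes a third point. This condition removes most of Guralnick's list.

* The groups $A_\nu$, $M_{11}$ and $M_{23}$ are 3-transitive.
* The groups $PSL_2(s)$ on the projective line, $PSL_2(11)$ on 11 points and $PSU_4(2)$ have elements with exactly two fixed points. Take a diagonal element, an element of order 3 and an element of order 5, respectively.
* In $PSL_e(s)$ with $e\ge3$, a two-point stabiliser fixes a third point only if $s=2$. That point is the third point of their line.

So $S=GL_e(2)$, and $Q_\varphi$ is a direct power of the Steiner quasigroup of $PG(e-1,2)$. A prime power of the form $2^e-1$ is prime, so $\nu=p$ and $t=d$.

Finally, $N_H(S_1)$ has index at most $d$ in $H$. It acts faithfully by collineations on the $S_1$-orbit of 0. There it fixes a point and normalises the Singer group induced by $T$, so its order is at most $e$. Hence $k\le de$. ∎

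## 3. Proof of Theorem A

### Sufficiency

Let $H$ be generating and let $\iota:Q_\psi\to Q_\varphi$ be an isotopism. If Proposition 3(ii) holds for $\varphi$, apply Lemma 2. Otherwise $\iota^{-1}T\iota$ is normal in $\operatorname{Atp}(Q_\psi)$, so it equals $T$ by Proposition 3.

Choose $h\in H$ of prime order $\rho$, noting that $\rho\ne p$. After composing $\iota$ with an autotopism, we may assume that $h$ and $\iota h\iota^{-1}$ lie in one Sylow $\rho$-subgroup $P$ of $\operatorname{Atp}(Q_\varphi)$. There are $q^2$ cells, so $P$ fixes one of them. But $h$ fixes only the cell $(0,0,0)$, and $\iota h\iota^{-1}$ fixes only $\iota(0,0,0)$. These two cells coincide, so $\iota$ is an isomorphism by Lemma 1.

### Necessity

Suppose $H$ is not generating. Put $K=\mathbb F_p[H]$ and $r=|K|$. By Lemma 1, any $\varphi$ with $R(\varphi)\ne0$ violates (II). Also, for $\varphi_c(y)=\varphi(y+c)-\varphi(c)$, the triple $\iota_c=(\mathrm{id},\tau_c,\tau_{\varphi(c)})$ is an isotopism $Q_{\varphi_c}\to Q_\varphi$.

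**Case 1: $K=\mathbb F_q$.** Then $H=1$ and $q=p\ge7$. Let $\chi$ be the quadratic character. Two distinct elements $a\notin\{0,1\}$ share the same pair $(\chi(a),\chi(a-1))$. They are the coefficients of an orthomorphism $\varphi$ of least index 2. It satisfies (II), by [Al] or by Theorem B, whose proof does not use this section.

For $c\ne0$, Lemma 2 gives $M(\varphi_c)=1$. For a square $h\notin\{0,1\}$, the autotopism $\iota_c^{-1}h\iota_c$ is not an automorphism. So (II) fails.

Suppose $\theta:Q_{\varphi_1}\to Q_{\varphi_c}$ is an isomorphism. We may assume $\theta(0)=0$. Then $\iota_c\theta\iota_1^{-1}$ is an automorphism of $Q_\varphi$, so $\theta(x+1)=\theta(x)+c$. Hence $\theta(x)=cx$ and $c\in M(\varphi)$. Taking $c$ to be a nonsquare shows that (I) fails.

**Case 2: $K\ne\mathbb F_q$ and $H=K^*$.** Since $q>4$, the elements $\kappa$ and $\kappa^{-1}$ are not conjugate over $\mathbb F_p$. In a suitable $K$-basis, multiplication by $\kappa$ is a companion matrix. Change its last column to obtain a $K$-linear map $\varphi$ similar to $\kappa^{-1}$. Then $\varphi-\kappa$ has rank one. Every element of $M(\varphi)$ preserves its image, so $M(\varphi)=K^*$. Construct $\psi$ in the same way with $\kappa$ and $\kappa^{-1}$ interchanged.

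Both maps are additive orthomorphisms. So both quasigroups are isotopic to $(V,+)$ and violate (II).

An isomorphism $\theta$ fixing 0 between the quasigroups of scalar maps $a$ and $b$ satisfies
$$\theta((1-a)x+ay)=(1-b)\theta(x)+b\theta(y).$$
Setting $x=0$ and $y=0$ in turn shows that $\theta$ is additive and $\theta a=b\theta$. So $a$ and $b$ are conjugate over $\mathbb F_p$. Hence $Q_\varphi\not\cong Q_\psi$.

**Case 3: $K\ne\mathbb F_q$ and $H\ne K^*$.** Write $V=U\oplus K$ as a $K$-space, and fix $0\ne u_0\in U$. Define $f(t)=tu_0$ for $t\in H$, and $f(t)=0$ for all other $t\in K$. This map commutes with $H$ and is not $K$-linear, so it is not additive. Choose $b\in K^*$ of prime order. For a $K$-linear orthomorphism $A$ of $U$, put
$$\phi_A(u,t)=(Au+f(t),\,bt).$$
This is an orthomorphism. The group $R(\phi_A)$ is a proper $K$-subspace containing $U$, so it equals $U$. The stabiliser in $\mathbb F_q^*$ of a $K$-hyperplane is $K^*$. Thus $M(\phi_A)\le K^*$, and the definition of $f$ gives $M(\phi_A)=H$. So (II) fails.

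The operation is
$$(u,t)*(u',t')=\big((1-A)u+Au'+f(t'-t),\ (1-b)t+bt'\big).$$
Its isotopy class does not depend on $A$. On the other hand, the order of $\phi_A$ is an isomorphism invariant, because every left translation of the quasigroup is conjugate to $\phi_A$.

If $A$ has order prime to $p$, then the $p'$-part of the order of $\phi_A$ is $\operatorname{lcm}(|A|,|b|)$. Take first $A=b$, and then $A$ of order $|U|-1$. The resulting quasigroups are not isomorphic unless $|U|-1=|b|$. That equality forces $|U|=r$, $H=1$ and $q=9$.

For $q=9$, take $\varphi(u,t)=(-u+t^2,-t)$ and its shift $\varphi_{(0,1)}$. As above, both have trivial $M$. Their orders are 2 and 6, so (I) fails here too. ∎

## 4. Elements of large order

**Lemma 4.** Let $H=\langle h\rangle$ be generating.

* (a) Suppose $H$ permutes the $t$ nonzero summands of a direct decomposition of $V$, or $h$ induces by conjugation an automorphism of order $t$ on a subfield $L$ of $\operatorname{End}(V)$. Then $t\mid k$ and $k\le t(q^{1/t}-1)$.
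* (b) Suppose $q=r^m$ and $h$ is a similarity of a nondegenerate $\mathbb F_r$-bilinear form. Then $h^{r^i+1}\in\mathbb F_r$ for some $0\le i\le m/2$.

*Proof.* (a) In the first case, $H$ is transitive on the summands and $h^t$ acts semiregularly on the nonzero vectors of each. In the second case, the minimal polynomial of $h^t$ over $L$ has degree at most $\dim_LV$, and its coefficients are fixed by $h$. So $h^t$ is a unit in a ring of order at most $q^{1/t}$.

(b) The eigenvalues $h^{r^i}$ are permuted by $\lambda\mapsto\mu/\lambda$, where $\mu$ is the multiplier of the similarity. So $h^{r^i+1}=\mu$ for some $i$. The same equation holds with $m-i$ in place of $i$. ∎

We regard $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ only as $A_6$, $PSU_3(3)$ and $PSL_2(8)$, and we count the Tits group as sporadic. For a simple group $S$ of Lie type, $s$ denotes the usual field parameter and $\ell$ the rank of the algebraic group. Element orders of individual groups are taken from [At]. We use two further facts.

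**(F1)** [GMPS, §2, Table 3] If $S$ is classical, every element of $\operatorname{Aut}(S)$ has order at most $s^{\ell+1}/(s-1)$. The only exception is order 6 for $PSL_2(4)$.

**(F2)** [KL, §5.3] A faithful projective representation of $A_c$ has degree at least $c-2$ if $c\ge9$, and at least 4 if $c=8$.

**Lemma 5.** Let $S$ be a nonabelian simple group, isomorphic neither to an alternating group nor to a group of Lie type in characteristic $p$. Suppose $S$ has a faithful projective representation of degree $m$ in characteristic $p$, and an automorphism of order $o$ with $2^m<(o+1)^2$. Then either

* (i) $S$ is classical, $s^\ell\le2m+1$ and $o\le\frac{s}{s-1}(2m+1)$, or
* (ii) $S$ occurs in the following table.

| $S$ | $PSL_3(4)$ | $PSU_4(3)$ | $M_{11}$ | $M_{12}$ | $M_{22}$ | $J_1$ | $J_2$ | $J_3$ |
|---|---|---|---|---|---|---|---|---|
| $m\ge$ | 4 | 6 | 5 | 6 | 6 | 7 | 6 | 9 |
| $o\le$ | 21 | 28 | 11 | 12 | 14 | 19 | 24 | 34 |

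In case (ii), $o\le21$ if $o$ is odd.

*Proof.* We use the Landazuri–Seitz degree bounds [KL, Table 5.3.A]. For classical groups other than $PSL_3(4)$ and $PSU_4(3)$, they give $m\ge(s^\ell-1)/2$. Then (F1) gives (i).

For exceptional groups, use Horoševskiĭ's bound $o<|S|$ [Ho]. The degree bounds allow $2^m<|S|^2$ only for ${}^2B_2(8)$, $G_2(3)$, $G_2(4)$, ${}^3D_4(2)$ and $F_4(2)$. The first has $m\ge8$ and $o\le15$. The others have $m\ge12$ and $o\le40$. All are excluded.

For sporadic groups, $o\le119$, so $m\le13$. By [KL, Proposition 5.3.8], this leaves the tabulated groups together with $M_{23}$, $M_{24}$ and $Suz$. The last three have $m\ge11$ and $o\le40$, so they are excluded. ∎

**Lemma 6.** Let $S$ be simple of Lie type in characteristic $p$. Let a quasisimple cover $\hat S$ of $S$ act faithfully and irreducibly on an $\mathbb F_p$-space $W$. Suppose $S$ has an automorphism of order $o$, prime to $p$, with $|W|\le o^2+o+1$. Then $\hat S$ is a special linear, symplectic or even-dimensional orthogonal group acting on its natural module, and $o<|W|$.

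*Proof.* Write $s=p^f$. By [KL, 5.4.6 and 5.4.7],
$$|W|=s^{\,c\,m_0^j/j}.$$
Here $j\mid f$, and $m_0$ is the dimension of a nontrivial irreducible module over $\overline{\mathbb F}_p$. We have $c=1$, except for modules of ${}^2A_\ell$, ${}^2D_\ell$, ${}^2E_6$ or ${}^3D_4$ that are not invariant under the graph automorphism. For these, $c$ is the order of that automorphism.

Suppose $S$ is exceptional. The minimal degrees [KL, §5.4] give $|W|\ge s^R$, with $R$ as follows.

| Type | ${}^2B_2$ | $G_2$, $p=2$ | $G_2,{}^2G_2$, $p$ odd | ${}^3D_4$ | $F_4,{}^2F_4$ | $E_6,{}^2E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
| $R$ | 4 | 6 | 7 | 24 | 25 | 27 | 56 | 248 |

An inner-diagonal automorphism of order prime to $p$ lies in a maximal torus. Hence
$$o\le[\operatorname{Aut}(S):\operatorname{Inndiag}(S)]\,(s+1)^\ell,$$
with $\sqrt s$ in place of $s$ for Suzuki and Ree groups. In every case $(o+1)^2\le s^R$, a contradiction. The closest cases are ${}^2B_2(8)$, $G_2(3)$ and $G_2(4)$, where the bound gives $o\le44$, $32$ and $50$.

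So $S$ is classical and $m_0\ge\ell+1$. By (F1) and $p\nmid o$,
$$|W|<2s^{2\ell}\ \ (s\ge4),\qquad |W|<s^{2\ell+1}\ \ (s=3),\qquad |W|<s^{2\ell+2}\ \ (s=2).$$

If $j\ge2$, then $s\ge4$ and $m_0^j/j<2\ell+\frac12$. This forces $(\ell,m_0,j)=(1,2,2)$, which is the natural module of $\Omega_4^-(\sqrt s)$.

If $j=1$, then $cm_0\le2\ell+1$, with equality only if $s=2$. Up to automorphisms and the isomorphisms between classical groups, the only nontrivial irreducible modules of dimension at most $2\ell+1$ are natural modules [KL, 5.4.11; Lü]. Natural unitary modules have $cm_0=2\ell+2$. Odd-dimensional orthogonal modules have $m_0=2\ell+1$ with $s$ odd. Both are excluded.

In the remaining cases, $o<|W|$ follows from (F1) and $p\nmid o$. ∎

## 5. Proof of Theorem B

By Proposition 3 we may assume $T\trianglelefteq G$. Since $C_G(T)=T$, Lemma 1 identifies the stabiliser of row 0 with a subgroup of $GL(V)$. Its elements satisfy
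$$\varphi(gy+v_g)=g\varphi(y)+w_g,\tag{2}$$
where $v$ and $w$ are 1-cocycles vanishing on $H$. Call $g\cdot y=gy+v_g$ the *affine action*.

Suppose (II) fails, so that $v$ is not identically zero. Choose a subgroup $X\ge H$ minimal subject to $v|_X\ne0$.

### Step 1: normal subgroups

We claim that
$$\text{no normal subgroup }N\ne1\text{ of }X\text{ has a fixed point in the affine action.}\tag{3}$$
By irreducibility, $N$ fixes no nonzero vector in the linear action, so it has at most one affine fixed point. Such a point would be fixed by $X$, hence by $H$, and so would be 0. This contradicts $v|_X\ne0$.

Thus $N$ is not a $p$-group, since it fixes no nonzero vector. Nor is it a $p'$-group, since it would then fix the average of an affine orbit. In particular, the central subgroup $H\cap\mathbb F_p^*$ is trivial, so $\gcd(k,p-1)=1$. This proves part (2).

From now on assume $q>(n-1)^2$. This is equivalent to $k\ge n-1$, and so to
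$$q\le k^2+k+1.$$
Also $k$ is odd, because it is prime to $p(p-1)$.

### Step 2: $X$ is almost simple

Let $N=S_1\times\dots\times S_t$ be a minimal normal subgroup of $X$, with the $S_i$ nonabelian simple. By (3) and minimality, $X=NH$ and $\mathrm H^1(N,V)\ne0$.

By Clifford's theorem, the irreducible $N$-summands of $V$ are conjugate under $H$, so each has nonzero first cohomology. By the Künneth formula, exactly one $S_i$ acts nontrivially on each summand. Hence $V=\bigoplus_i[V,S_i]$.

Put $b=q^{1/t}$, so $b\ge8$. By Lemma 4(a), $t$ is odd and $b^t<(k+1)^2\le t^2b^2$. If $t>1$, this forces $t=3$ and $q=512$, but $3\nmid511$. So $N=S$ is simple. The group $C_X(S)$ embeds in the $p'$-group $X/S$, so it is trivial by Step 1. Thus $H\le\operatorname{Aut}(S)$.

Since $GL_2(p)$ has no nonabelian simple subgroup, $d\ge3$. If $k\le28$, then $q\le757$. Inspecting the proper divisors of $q-1$ that are prime to $p-1$ gives
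$$k\le28\ \Longrightarrow\ (q,k)\in\{(16,5),(27,13),(64,9),(64,21),(256,17),(343,19)\}.\tag{4}$$

### Step 3: $S$ is of Lie type in characteristic $p$

**Alternating groups.** Let $S=A_c$. Then $H\le S$, so $k$ is a product of coprime odd prime powers with sum at most $c$.

If $c\ge9$, then (F2) gives $k+1>\frac12\,2^{c/2}$. The quantity $x2^{-x/2}$ is below $1.07$ for $x=3$, below 1 for $x=5,7$, and below $0.4$ for $x\ge9$. A prime power factor at least 9 would therefore give $k+1<0.48\cdot2^{c/2}$. So $k\mid105$. This also holds when $c\le8$.

If $k=35$, then $c\ge12$, which forces $q=2^{10}$. If $k=105$, then $c\ge15$, which forces $q=2^{13}$. In neither case does $k$ divide $q-1$. If $k=21$, then $d\ge8$, contrary to (4). So $(q,k)=(16,5)$ and $c\le8$.

The affine $S$-orbit of 0 has size $1\bmod5$, so its size is 6, 11 or 16. Only 6 is possible. Then $H$ lies in a subgroup $PSL_2(5)$ transitive on this orbit. By minimality $S\cong A_5\cong SL_2(4)$, which has characteristic $p=2$, as required.

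Now suppose that $S$ is neither alternating nor of Lie type in characteristic $p$. Apply Lemma 5 with $m=d$ and $o=k$.

**Case (ii) of Lemma 5.** Here $k\le21$ and $d\ge4$, so (4) gives $p=2$ and $d\le8$. The group $PSL_3(4)$ has characteristic 2. Of the others, only $J_2$ has order dividing $|GL_8(2)|$. It requires $d\ge6$ and has no automorphism of order 9, 17 or 21. This is a contradiction.

**Case (i), $p$ odd.** Here $k\le4d+2$, so $3^d\le k^2+k+1$ gives $d\le5$. Then (4) leaves only $(27,13)$. But the only nonabelian simple subgroup of $GL_3(3)$ is $SL_3(3)$, which has characteristic $p$.

**Case (i), $p=2$.** Here $s$ is odd, so $k\le3d+1$ and hence $d\le9$. By (4), three pairs remain.

* For $(16,5)$, every nonabelian simple subgroup of $GL_4(2)\cong A_8$ is alternating or isomorphic to $SL_3(2)$.
* For $(64,9)$, we have $s^\ell\le13$. The only such group with an automorphism of order 9 is $PSp_4(3)\cong PSU_4(2)$, which also has characteristic 2.
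* For $(256,17)$, we have $s^\ell\le17$, so $S=PSL_2(17)$ and $H\le S$.

In the last case, the maximal subgroup $N_S(H)$ fixes 0 in the affine action. So the orbit of 0 is the projective line. A subgroup $C\le N_S(H)$ of order 8 fixes a second point $y\ne0$. By (2), $C$ acts linearly and commutes with $\varphi$. It therefore fixes the distinct nonzero vectors $y$ and $\varphi(y)$. But $C$ induces the full Galois group on $\mathbb F_2[H]=\mathbb F_{256}$. So $\varphi(y)/y\in\mathbb F_2$, a contradiction.

### Step 4: natural modules

Apply Lemma 6 to an irreducible $S$-summand $W$ of $V$. All summands have the same size, and $q<(k+1)^2\le|W|^2$. So $V=W$ is a natural module.

We use the known first cohomology of natural modules [JP; MS]:

* for $SL_m(s)$ and $Sp_{2m}(s)$, it has dimension at most 1 over $\mathbb F_s$;
* for simple $\Omega^\pm_{2m}(s)$ with $s$ even, it vanishes except for $\Omega_6^+(2)\cong A_8$.

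Suppose $S=\Omega_{2m}^\pm(s)$ with $m\ge2$. If $H$ induced a group of order $t>1$ on $\mathbb F_s=\operatorname{End}_S(V)$, then $t\ge3$ and $q^{1/t}\ge16$. Lemma 4(a) would contradict $q<(k+1)^2$. So $H$ consists of $\mathbb F_s$-linear similarities. Also $H\cap\mathbb F_s^*\le C_X(S)=1$.

By Lemma 4(b), $k\mid s^i+1$ for some $i\le m$. Since $k\ge s^m$, we get $k=s^m+1$, so $s$ is even. As $A_8$ has no automorphism of order 9, it follows that $\mathrm H^1(S,V)=0$. This contradicts (3).

So $S$ is special linear or symplectic, and is transitive on $V\setminus\{0\}$. The class of $v$ spans $\mathrm H^1(S,V)$. Hence there are $a\in\mathbb F_s$ and $z\in V$ with
$$w_g=av_g+gz-z\qquad(g\in S).$$
Put $\delta(y)=\varphi(y)-ay+z$. By (2), $\delta(g\cdot y)=g\delta(y)$.

If $\delta(y)\ne0$, then the affine orbit of $y$ maps equivariantly onto $V\setminus\{0\}$. Its size is a multiple of $q-1$, so it is exactly $q-1$. The remaining point is fixed by $S$, contrary to (3). Hence $\delta=0$ and $\varphi$ is additive. As $H$ is generating, this contradicts $n\ge2$. ∎

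**Proof of Corollary D.** For prime $q$, the group $H$ is generating exactly when $k>1$, and then $\gcd(k,p-1)=k$. So Theorems A and B give the claims about (I) and (II). Since $T$ is a Sylow $p$-subgroup of $\operatorname{Aut}(Q_\varphi)$, any isomorphism can be adjusted to normalise $T$ and fix 0. It then has the form $x\mapsto cx$, and these maps shift the coefficients cyclically. ∎

**Example 7 (a generating $H$ does not suffice for (II)).** Let $X=PSL_2(17)$ permute the coordinates of $E=\mathbb F_3^{18}/\langle\mathbf 1\rangle$, indexed by the projective line. Let $V$ be the sum-zero hyperplane of $E$. The subgroup $H_0$ of order 17 fixing $\infty$ is irreducible on $V$, because 3 is a primitive root modulo 17. So we may identify $V$ with $\mathbb F_{3^{16}}$, with $H_0$ acting by multiplication.

Let $e\in E$ be the image of the basis vector at $\infty$. Put $v_g=ge-e$ and $g\cdot y=gy+v_g$. The group $X$ has order 2448. It has 307 subgroups of prime order, each fixing at most $3^9$ vectors of $E$.

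Choose $y_0,u\in V$ at random. The points $y_0,y_0+u,y_0-u$ fail to lie in three distinct regular affine orbits with probability at most
$$3\cdot307/3^7+3\cdot2448/3^{16}<1.$$
So some line $L=y_0+\mathbb F_3u$ has pairwise disjoint images $g\cdot L$, $g\in X$. None contains 0, whose stabiliser is nontrivial.

Set $\delta=gu$ on $g\cdot L$, and $\delta=0$ elsewhere. Both maps $\mathrm{id}\pm\delta$ are permutations, so $\varphi=-\mathrm{id}+\delta$ is an orthomorphism. It is not additive, because $\delta$ is nonzero at exactly 7344 points. It satisfies
$$\varphi(gy+v_g)=g\varphi(y)-v_g.$$
Thus $M(\varphi)\ge H_0$ is generating, yet (II) fails by Lemma 1.

## 6. Proof of Theorem C

Here $q>81$ and $k\ge n^3$, so $q-1\le k^{4/3}$. This excludes Proposition 3(ii), in which $q\ge7^{de/3}$, $k\le de$ and $de\ge3$.

By Theorem B and Lemma 2, any isotopism $Q_\psi\to Q_\varphi$ is an isomorphism. As in Section 3, it conjugates $T$ to $T$. So it equals $\tau_ug$, where $g\in GL(V)$ and $g\psi=\varphi g$. We must show that $g$ is semilinear. The condition on the coefficients then follows by substitution.

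We study a linear group containing a large part of a Singer cycle, in the spirit of [Ka, LP]. Put
$$H'=gM(\psi)g^{-1},\qquad Y=\langle H,H'\rangle.$$
Then $Y$ commutes with $\varphi$. Its centraliser in $\operatorname{End}(V)$ is the field $K=\mathbb F_q\cap g\mathbb F_qg^{-1}$. If $K=\mathbb F_q$, then $g$ normalises $\mathbb F_q$ and is semilinear.

Suppose instead that $|K|=r$ and $q=r^m$ with $m\ge2$. Then $Y$ is an irreducible subgroup of $GL_m(r)$. Write $[j]=(r^j-1)/(r-1)$. Let $\bar Y$ be the image of $Y$ in $PGL_m(r)$, and let $o$ be the order of the image of $H$. Then
$$[m]/o=\gcd(n,[m])\le n<r^{m/4}.\tag{5}$$

We make two observations.

**(a)** *The group $Y$ cannot be transitive on nonzero vectors with the stabiliser of a vector $y$ fixing only $Ky$.* Otherwise $\varphi(y)\in Ky$, and transitivity makes $\varphi$ scalar. In particular, $Y$ does not contain $SL_m(r)$.

**(b)** *The group $Y$ preserves no nontrivial direct decomposition and normalises no field properly containing $K$.* Otherwise Lemma 4(a) applies, with $t\ge2$, to $H$ or to $H'$. That group then has order at most $t(q^{1/t}-1)\le2(\sqrt q-1)$. This gives $n\ge(\sqrt q+1)/2\ge q^{1/4}$.

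### Dimension $m=2$

Here $o\mid r+1$ and $o>\sqrt r>n\ge3$. By (a), (b) and Dickson's list of subgroups of $PGL_2(r)$, the group $\bar Y$ is $A_4$, $S_4$, $A_5$, or one of $PSL_2(s)$ and $PGL_2(s)$ with $r=s^e$, $e\ge2$.

In the subfield case, $o$ divides $s\pm1$. If $e=2$, then $o\le2$. If $e\ge3$, then $s+1>s^{3/2}$, so $s=2$ and $o\le3$. Both are impossible.

So $o\in\{4,5\}$. Then (5) leaves two cases: $(n,r)=(3,11)$ with $\bar Y=S_4$, and $(n,r)=(4,19)$ with $\bar Y=A_5$. In both, $K^*\le H$. Point stabilisers in $\bar Y$ are cyclic of order dividing $r-1$, so they have order at most 2 and 3, respectively. Hence $\bar Y$ is transitive on the $r+1$ points, with nontrivial stabilisers. This contradicts (a).

### Dimension $m\ge3$

By (5), $o>[m]r^{-m/4}>r^{3m/4-1}$, and the middle expression increases with $r$. We obtain
$$o>14\ \ (m=3),\qquad o>28\ \ (4\le m\le6),\qquad o>\max\{4m+2,\,3^{(m+2)/3}\}\ \ (m\ge7).\tag{6}$$
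To check this, use $q>81$ and evaluate the middle expression at $(m,r)=(3,8),(4,5),(5,3),(6,3)$, and at $r=2$ for $m\ge7$. Three pairs remain. The pair $(3,5)$ would require $n=3$ to divide 124. The pairs $(3,7)$ and $(4,4)$ give $o\ge57/4$ and $o\ge85/3$.

By Aschbacher's theorem [KL, Theorem 1.2.1], together with (a) and (b), one of the following five cases occurs.

**1. $Y$ preserves a tensor decomposition, possibly permuting the factors.** Either there are two factors of different dimensions, or all factors have the same dimension, which is at least 3. We claim that $o\le[m_1][m_2]$ for some factorisation $m=m_1m_2>4$ with $2\le m_1\le m_2$.

Elements of $PGL_j(r)$ have order at most $[j]$. This proves the claim when $H$ is intransitive on the factors. If $H=\langle h\rangle$ permutes $t$ factors of dimension $m_1$ transitively, then $h^t$ induces conjugate projective maps on them. So $o\le t[m_1]\le[m_1][m/m_1]$.

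For $(m_1,m_2)=(2,3)$, we get $[m]/o\ge r^2-r+1\ge r^{3/2}$. Otherwise $[m]/o>r^{m-m_1-m_2}\ge r^{m/4}$. Both contradict (5).

**2. Modulo scalars, $Y$ is defined over a proper subfield.** Put $s=\sqrt r\ge2$. Then $o\le(s^m-1)/(s-1)$. So $[m]/o\ge(s^m+1)/(s+1)\ge s^{m/2}$, contrary to (5).

**3. $Y$ preserves a nondegenerate bilinear or hermitian form up to scalars.** In the bilinear case, Lemma 4(b) gives $o\le r^{\lfloor m/2\rfloor}+1$. So $[m]/o\ge r^{\lceil m/2\rceil-1}\ge r^{m/4}$.

In the hermitian case, $r=s^2$, with $s\ge3$ if $m=3$. By (F1), $o\le s^m/(s-1)$. So $[m]/o>s^{m-2}(s-1)\ge s^{m/2}$. Both cases contradict (5).

**4. $\bar Y\le\rho^{2a}.Sp_{2a}(\rho)$, where $m=\rho^a$ and $\rho$ is a prime dividing $r-1$.** Then $o\le\rho(m^2-1)$. For $m\ge5$, this is less than $r^{3m/4-1}$. For $m=4$, we have $r\ge5$, so $o>31$, while the upper bound is 30. For $m=3$, the order $o$ divides $\gcd(216,r^2+r+1)$, which is at most 3. All are impossible.

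**5. $\bar Y$ is almost simple with socle $S$.** In this case the quasisimple cover of $S$ in $Y$ is absolutely irreducible, is defined over no proper subfield, and preserves no nondegenerate classical form.

Suppose $S=A_c$, and use (F2). For $m=3$ we have $o\le12$. For $4\le m\le6$ we have $o\le15$. For $m\ge7$ we have $o\le3^{(m+2)/3}$, since a permutation of degree $c$ has order at most $3^{c/3}$. Each bound contradicts (6).

Suppose $S$ is neither alternating nor of Lie type in characteristic $p$. By (6), $o>2^{m/2}$, so Lemma 5 applies. It gives $o\le4m+2$, or else $m\ge4$ and $o\le28$. Again this contradicts (6).

Finally, suppose $S$ is of Lie type in characteristic $p$. Its module is defined over no proper subfield, so it is irreducible over $\mathbb F_p$. If $m\ge4$, then $o^2>r^{3m/2-2}\ge q$, and Lemma 6 shows that $V$ is a natural module. If $m=3$, the only possibilities are the natural modules of $SL_3$, $SU_3$ and $\Omega_3$ [Lü]. Since no form is preserved, $Y\ge SL_m(r)$, contrary to (a).

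Hence $K=\mathbb F_q$, and $g$ is semilinear. ∎

**Example 8 (sharpness of Theorem C).** Let $r\ge4$ be a prime power, $q=r^4$ and $n=r+1$. Then $H=\{x:x^{r^2+1}\in\mathbb F_r^*\}$. The nonzero zeros of the elliptic quadratic form
$$F(x)=\operatorname{Tr}_{\mathbb F_{r^2}/\mathbb F_r}\big(x^{r^2+1}\big)$$
form one coset of $H$.

Choose distinct $a,b\in\mathbb F_r\setminus\{0,1\}$. Put $\varphi(x)=ax$ if $F(x)=0$, and $\varphi(x)=bx$ otherwise. This map acts as the scalar $a$ or $b$ on each one-dimensional $\mathbb F_r$-subspace, so it is an orthomorphism. The stabiliser of a coset of $H$ is $H$, so its least index is $n$. It commutes with the insoluble group $\Omega_4^-(r)$, which cannot lie in the soluble group $\Gamma L_1(q)$. Thus $Q_\varphi$ has automorphisms that are not semilinear, with $q=(n-1)^4$.
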